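\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Newton}{\mathrm{Newton}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\supp}{\mathrm{supp}}

\title[Supports of dual Schubert polynomials]{A short proof of the support formula for dual Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An, Tung, and Zhang showed that the support of a dual Schubert polynomial is a Minkowski sum indexed by inversions. We derive both inclusions of their formula from one inequality between two products, which holds factor by factor. The proof starts from the definitions and has no case analysis.
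\end{abstract}

\maketitle

\section{Introduction}

The dual Schubert polynomials of Bernstein, Gelfand, and Gelfand \cite{BGG} are generating functions for chains in the Bruhat order of $S_n$, as shown by Postnikov and Stanley \cite{PS}. A cover $u\lessdot ut_{ab}$ with $a<b$ carries the linear form
\[m(u\lessdot ut_{ab})\coloneqq x_a+\dots+x_{b-1},\]
and the \emph{weight} $m_C$ of a saturated chain $C$ is the product of the forms carried by its covers.

\begin{definition}
The \emph{dual Schubert polynomial} of $w\in S_n$ is
\[D^w\coloneqq\frac{1}{\ell(w)!}\sum_C m_C,\]
with $C$ running through the saturated chains that start at $\id$ and end at $w$.
\end{definition}

These polynomials compute degrees of Schubert varieties \cite{PS}. The purpose of this note is a short proof of the following theorem of An, Tung, and Zhang, which says which monomials occur in them.

\begin{theorem}(\cite{ATZ})\label{thm:support}
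For every $w\in S_n$,
\[\supp(D^w)=\sum_{(a,b)\in\Inv(w)}\{e_a,e_{a+1},\dots,e_{b-1}\}.\]
Here $e_1,\dots,e_{n-1}$ is the standard basis of $\R^{n-1}$, and the sum is a Minkowski sum.
\end{theorem}

The proof in \cite{ATZ} treats the two inclusions separately, one by means of \emph{greedy chains} and the other by means of \emph{dominant pairings} between multisets of intervals. Each half sorts the inversions affected by a cover into four types and applies the description of covers in one-line notation. Earlier, Devyatov \cite[Section~3]{Dev} gave a criterion, in terms of inversion sets and for every Weyl group, for a Schubert class to occur in a product of Schubert divisors. By Chevalley's formula, this criterion also determines $\supp(D^w)$. He uses chains in the weak order, which he calls \emph{antisimple paths}, together with a bijection between inversion sets that is verified by cases on the orbits of a reflection.

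The chain that we use for the inclusion $\supseteq$ is Devyatov's, and the comparison of chain weights with a product over inversions is taken from \cite{ATZ}. Our contribution is to add $1$ to each factor of that product. Inversions and noninversions are then described by one formula, which is monotone in both indices, so we never have to decide which pairs are inversions. The matchings of \cite{ATZ,Dev} no longer have to be constructed or verified. What remains is a weighted form of the textbook computation of how a transposition changes the number of inversions (Lemma~\ref{lem:swap}), and it gives both inclusions.

For completeness, we also derive the two corollaries stated in the introduction of \cite{ATZ}. The first was originally obtained with algebraic geometry by Huh, Matherne, M\'esz\'aros, and St.\ Dizier.

\begin{corollary}(\cite[Proposition~18]{HMMS}, \cite{ATZ})\label{cor:Mconvex}
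For every $w\in S_n$, the polynomial $D^w$ is M-convex.
\end{corollary}

\begin{corollary}(\cite{ATZ})\label{cor:vertices}
An exponent vector $\alpha$ is a vertex of $\Newton(D^w)$ if and only if the coefficient of $x^\alpha$ is $1$ in the \emph{global weight}
\[\GW(w)\coloneqq\prod_{(a,b)\in\Inv(w)}(x_a+\dots+x_{b-1}).\]
\end{corollary}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:support} contains the entire proof of Theorem~\ref{thm:support}. The corollaries are deduced in Section~\ref{sec:corollaries}, and Section~\ref{sec:weyl} shows that the method applies to every Weyl group. We close with a question in Section~\ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bruhat order}
Our reference is \cite[Chapter~2]{BB}. Write $[n]=\{1,\dots,n\}$. The \emph{inversion set} and the \emph{length} of $w\in S_n$ are
\[\Inv(w)=\{(a,b)\in[n]^2 : a<b,\ w(a)>w(b)\},\qquad \ell(w)=|\Inv(w)|.\]
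For $a<b$, the permutation $ut_{ab}$ is $u$ with its entries in positions $a$ and $b$ exchanged. It \emph{covers} $u$, written $u\lessdot ut_{ab}$, when $\ell(ut_{ab})=\ell(u)+1$. A \emph{saturated chain} is a sequence $u_0\lessdot u_1\lessdot\dots\lessdot u_\ell$.

\subsection{Supports and Newton polytopes}
The \emph{support} $\supp(f)$ of a polynomial $f$ consists of the vectors $\alpha$ for which $x^\alpha=\prod_k x_k^{\alpha_k}$ has nonzero coefficient in $f$. Its convex hull is the \emph{Newton polytope} $\Newton(f)$. No cancellation occurs when $\GW(w)$ is expanded, so the Minkowski sum in Theorem~\ref{thm:support} is $\supp(\GW(w))$.

We write $f\preceq g$ if $g-f$ has nonnegative coefficients. Among polynomials with nonnegative coefficients, such inequalities can be multiplied together, and $f\preceq g$ implies $\supp(f)\subseteq\supp(g)$.

\section{Supports of dual Schubert polynomials}\label{sec:support}

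We will show that $m_C\preceq\GW(w)$ for every saturated chain $C$ from $\id$ to $w$, and that some chain attains equality.

\subsection{The padded weight}
For all $i,j\in[n]$, in either order, put
\[f_{ij}\coloneqq 1+\sum_{i\le k<j}x_k.\]
Thus $f_{ij}=1$ when $i\ge j$. Lowering $i$ or raising $j$ can only add terms to $f_{ij}$.

\begin{definition}
The \emph{padded weight} of $w\in S_n$ is
\[F(w)\coloneqq\prod_{\substack{i,j\in[n]\\ w(i)>w(j)}}f_{ij}=\prod_{(a,b)\in\Inv(w)}(1+x_a+\dots+x_{b-1}).\]
It has degree $\ell(w)$, and its homogeneous part of that degree is $\GW(w)$.
\end{definition}

\begin{lemma}\label{lem:swap}
If $a<b$ and $u(a)<u(b)$, then
\[f_{ab}\,F(u)\preceq F(ut_{ab}),\]
with equality if $u(b)=u(a)+1$.
\end{lemma}

\begin{proof}
List the positions in decreasing order of their entries: $u^{-1}(n),\dots,u^{-1}(1)$. Then $F(u)$ is the product of $f_{ij}$ over all pairs with $i$ listed before $j$. The lists for $u$ and $ut_{ab}$ have the form
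\[\cdots\; b\; M\; a\;\cdots\qquad\text{and}\qquad\cdots\; a\; M\; b\;\cdots\]
for a block $M$, and they differ only in the exchange of $a$ and $b$. The pairs that change order are $\{a,b\}$ and the pairs $\{a,c\},\{b,c\}$ with $c\in M$. Let $R$ be the product contributed by all other pairs. Since $f_{ba}=1$,
\[F(u)=R\prod_{c\in M}f_{bc}\,f_{ca},\qquad F(ut_{ab})=f_{ab}\,R\prod_{c\in M}f_{ac}\,f_{cb}.\]
As $a<b$, we have $f_{bc}\preceq f_{ac}$ and $f_{ca}\preceq f_{cb}$, which gives the inequality. If $u(b)=u(a)+1$, then $M$ is empty.
\end{proof}

\begin{example}
Take $u=213$ and $ut_{23}=231$. The two lists are $3,1,2$ and $2,1,3$, so $M$ consists of the position $1$. The lemma reads $(1+x_2)(1+x_1)\preceq(1+x_2)(1+x_1+x_2)$.
\end{example}

Comparing degrees in Lemma~\ref{lem:swap} recovers two familiar facts. Exchanging two entries that are in increasing order raises the length, and it raises it by exactly one if they are consecutive integers. Undoing such an exchange lowers the length, so every cover $u\lessdot ut_{ab}$ has $u(a)<u(b)$.

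\subsection{Multiplying along a chain}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $C=(\id=u_0\lessdot\dots\lessdot u_\ell=w)$, so that $\ell=\ell(w)$. Starting from $F(\id)=1$ and applying Lemma~\ref{lem:swap} to each cover, we get
\begin{equation}\label{eq:chain}
\prod_{r=1}^{\ell}\bigl(1+m(u_{r-1}\lessdot u_r)\bigr)\preceq F(w).
\end{equation}
In degree $\ell$, this says $m_C\preceq\GW(w)$.

If $w\ne\id$, then some value $k+1$ stands to the left of $k$ in $w$. Exchanging these two values produces a cover $u\lessdot w$ for which Lemma~\ref{lem:swap} is an equality. Repeating this until we reach $\id$, we obtain a chain $C$ with equality in \eqref{eq:chain}, and hence with $m_C=\GW(w)$.

Therefore, if $N$ is the number of saturated chains from $\id$ to $w$,
\[\GW(w)\preceq \ell!\,D^w\preceq N\cdot\GW(w),\]
and so $\supp(D^w)=\supp(\GW(w))$.
\end{proof}

\begin{remark}
Without the padding, an inversion would contribute the factor $x_i+\dots+x_{j-1}$ and a noninversion the factor $1$. These are incomparable under $\preceq$. One would then have to locate each $c\in M$ relative to $a$ and $b$, and to rule out $a<c<b$ using the cover condition.
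\end{remark}

\section{M-convexity and vertices of Newton polytopes}\label{sec:corollaries}

Given Theorem~\ref{thm:support}, both corollaries are known properties of Minkowski sums of coordinate simplices; see \cite{AM,Pos}. We include the standard exchange arguments.

Let $I_1,\dots,I_\ell$ be the sets $\{a,\dots,b-1\}$ for $(a,b)\in\Inv(w)$. A \emph{selection} is a tuple $p\in I_1\times\dots\times I_\ell$, and its \emph{content} is $e_{p_1}+\dots+e_{p_\ell}$. By Theorem~\ref{thm:support}, $\supp(D^w)$ is the set of contents of selections. The coefficient of $x^\alpha$ in $\GW(w)$ counts the selections with content $\alpha$.

\subsection{M-convexity}

\begin{definition}(\cite{Mur})
A polynomial $f$ is \emph{M-convex} if, whenever $\alpha,\beta\in\supp(f)$ and $\alpha_i>\beta_i$, there is a $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ both lie in $\supp(f)$.
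\end{definition}

For homogeneous $f$, this is equivalent to $\Newton(f)$ being a generalized permutahedron all of whose integer points lie in $\supp(f)$; see \cite[Theorem~4.15]{Mur} and \cite{HMMS}.

\begin{proof}[Proof of Corollary~\ref{cor:Mconvex}]
Let $p,q$ be selections with contents $\alpha,\beta$, and suppose $\alpha_i>\beta_i$. Form a directed multigraph on $[n-1]$ with an arc $p_r\to q_r$ for each $r$, so that vertex $k$ has outdegree $\alpha_k$ and indegree $\beta_k$. Walk from $i$ along unused arcs for as long as possible. Since $\alpha_i>\beta_i$, the walk stops at a vertex $j\ne i$. It has left $j$ exactly $\alpha_j$ times and entered it once more than that, so $\alpha_j<\beta_j$. Exchanging $p_r$ and $q_r$ for every arc of the walk gives selections with contents $\alpha-e_i+e_j$ and $\beta+e_i-e_j$.
\end{proof}

\subsection{Vertices}

\begin{proof}[Proof of Corollary~\ref{cor:vertices}]
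Let $\lambda\in\R^{n-1}$. The content of $p$ maximizes $\langle\lambda,\cdot\rangle$ on $\supp(D^w)$ exactly when each $p_r$ maximizes $k\mapsto\lambda_k$ on $I_r$. A vertex $\alpha$ is the only maximizer for some $\lambda$. Changing one entry of a selection changes its content, so each $I_r$ then has only one maximizer. Hence exactly one selection has content $\alpha$.

Conversely, let $p$ be the only selection with content $\alpha$. Draw an arc $p_r\to k$ for each $r$ and each $k\in I_r\setminus\{p_r\}$. The arcs of a simple directed cycle would come from distinct indices $r$, and replacing each such $p_r$ by the head of its arc would give a second selection with content $\alpha$. So the graph is acyclic, and some $\lambda\in\R^{n-1}$ decreases strictly along every arc. For this $\lambda$, the only maximizer is $\alpha$, which is therefore a vertex.
\end{proof}

\section{Other Weyl groups}\label{sec:weyl}

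Padding also works in the generality of \cite{Dev}. Let $W$ be a Weyl group, and let $\Phi$ be its system of coroots, regarded as a root system with simple roots $\sigma_1,\dots,\sigma_d$. We use the basic facts about roots and lengths in \cite[Sections~1.4--1.7]{Hum}. For $\beta=\sum_i c_i\sigma_i\in\Phi$, put $x_\beta\coloneqq\sum_i c_ix_i$. A cover $u\lessdot us_\gamma$ with $\gamma>0$ carries the form $x_\gamma$, and $D^w$ is defined from these forms as before \cite{PS}.

\begin{theorem}(cf.\ \cite[Section~3]{Dev})
For $w\in W$, the polynomials $D^w$ and $\prod_{\beta>0,\ w\beta<0}x_\beta$ have the same support.
\end{theorem}

\begin{proof}
For every root $\beta=\sum_i c_i\sigma_i$, put $f_\beta\coloneqq1+\sum_i\max(c_i,0)\,x_i$, and let
\[F(w)\coloneqq\prod_{\beta\in\Phi,\ w\beta<0}f_\beta=\prod_{\beta>0,\ w\beta<0}(1+x_\beta).\]
This polynomial has degree $\ell(w)$. Suppose $\gamma>0$ and $u\gamma>0$, and set $v=us_\gamma$. We claim that $f_\gamma F(u)\preceq F(v)$, with equality if $u\gamma$ is simple.

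Let $B=\{\beta\in\Phi : u\beta<0<v\beta\}$. The roots with $v\beta<0<u\beta$ form the set $s_\gamma B$. So, with $R$ the product of the $f_\beta$ for which $u\beta$ and $v\beta$ are both negative,
\[F(u)=R\prod_{\beta\in B}f_\beta,\qquad F(v)=R\prod_{\beta\in B}f_{s_\gamma\beta}.\]
For $\beta\in B$, write $s_\gamma\beta=\beta+c\gamma$. Then $c\,u\gamma=v\beta-u\beta$ is a sum of two positive roots, so $c>0$ and $f_\beta\preceq f_{s_\gamma\beta}$. The root $-\gamma\in B$ contributes $1$ to $F(u)$ and $f_\gamma$ to $F(v)$, which gives the inequality. If $u\gamma=\sigma_i$, then $v=s_{\sigma_i}u$. The only negative root that $s_{\sigma_i}$ makes positive is $-\sigma_i$, so $B=\{-\gamma\}$ and equality holds.

As in Section~\ref{sec:support}, comparing degrees shows that every cover satisfies the hypothesis of the claim, and that $u\lessdot v$ when $u\gamma$ is simple. Thus \eqref{eq:chain} holds for every saturated chain from $\id$ to $w$. If $w\ne\id$, choose $i$ with $\gamma\coloneqq-w^{-1}\sigma_i>0$; then $u=ws_\gamma$ has $u\gamma=\sigma_i$. Repeating this step gives a chain with equality in \eqref{eq:chain}. Taking the parts of degree $\ell(w)$ finishes the proof.
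\end{proof}

\section{Future Directions}\label{sec:future}

Summing over the chains of an arbitrary Bruhat interval $[u,w]$ gives the Postnikov--Stanley polynomial $D_u^w$. Its M-convexity was conjectured in \cite{ATZ} and proved in \cite{ATZ2} using Richardson varieties. Our argument does not extend as it stands, because it finds one chain whose weight has the full support, and a computation in \cite{ATZ} shows that $[1324,4231]$ has no such chain.

\begin{question}
Is there a comparably short combinatorial proof that $D_u^w$ is M-convex for all $u\le w$?
\end{question}

\end{document}
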